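# Separation without counting: a short proof of the complexity classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijer, Tan, Wolter and Zakharyaschev classified the complexity of deciding whether two formulas of a graded modal logic, or of two-variable logic with counting, have a counting-free separator. We give a short, self-contained proof of this classification, including all lower bounds. All upper bounds follow from one kind of certificate, which records the pairs of types realised between two bisimulation classes. We also settle the case they left open: with inverses and nominals in the input, separation is undecidable even if the separator may not use inverses.

## 1. Introduction

A *role* is a binary relation symbol $R$ or its inverse $R^-$. Graded modal logic GML has propositional letters, Boolean connectives and modalities $\Diamond_R^{\ge k}$, meaning "at least $k$ $R$-successors". ML is the fragment with $k=1$. Superscripts indicate extensions:

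- $\mathsf i$ adds inverse roles;
- $\mathsf n$ adds nominals, each true at exactly one point;
- $\mathsf u$ adds the universal diamond $\blacklozenge$, with dual $\blacksquare$.

$\mathrm{FO}^2$ is two-variable first-order logic, and $\mathrm C^2$ is its extension by counting quantifiers.

A *separator* for $\varphi_1,\varphi_2$ is a formula $\chi$ with $\varphi_1\models\chi$ and $\varphi_2\models\neg\chi$. The *$L/L'$-separation* problem asks whether two mutually exclusive $L$-formulas have a separator in $L'$. In *Craig separation*, $\chi$ may use only symbols common to both formulas.

**Theorem.** Both $L/L'$-separation and Craig $L/L'$-separation are:

**(a)** RE-complete if $L$ is $\mathrm{GML}^{\mathsf{in}}$ or $\mathrm{GML}^{\mathsf{inu}}$ and $L'$ is any $\mathrm{ML}^{\mathsf e}$, and also if $L=\mathrm C^2$ and $L'$ is $\mathrm{FO}^2$, equality-free $\mathrm{FO}^2$, or any nominal-free $\mathrm{ML}^{\mathsf e}$;

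**(b)** 2ExpTime-complete if $L$ is $\mathrm{GML}^{\mathsf u}$, $\mathrm{GML}^{\mathsf{iu}}$ or $\mathrm{GML}^{\mathsf{nu}}$, and $L'$ is any $\mathrm{ML}^{\mathsf e}\subseteq L$;

**(c)** coNExpTime-complete if $L$ is $\mathrm{GML}$, $\mathrm{GML}^{\mathsf i}$ or $\mathrm{GML}^{\mathsf n}$, and $L'$ is any $\mathrm{ML}^{\mathsf e}\subseteq L$.

The upper bounds allow formulas given as DAGs with binary grades. The lower bounds hold for formulas given as strings with grades at most 3.

### Previous work

This is the separation theorem of [1, Sections IV–VI], except that [1] leaves (a) open for modal $L$ and inverse-free $L'$. The results of [1] on definability and uniform separation have independent proofs and are not treated here.

Jung and Kołodziejski [4] study separation of graded formulas by plain modal formulas using different methods. Later work computes separators in inverse-free logics [5, 6]. For the counting-free separation results with inverses, and for undecidability, I know of no proof other than that of [1].

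### What is new

1. **Upper bounds.** The hardest proof in [1] is the upper bound for $\mathrm{GML}^{\mathsf{iu}}$. It uses star-types split into parent and child parts, two notions of witness and their equivalence, profile equivalences, a three-stage compression, and a recombination of mosaics. Nominals need a separate procedure. We label pairs of adjacent classes by sets of type pairs instead. Compression then amounts to choosing a small subfamily with the same union (Lemma 2), and one certificate serves all six decidable logics.

2. **Undecidability.** A counter value is a number of tokens, so correctness reduces to one double-counting identity. Directing edges towards the past settles the open case.

3. **Hardness in (b) and (c).** The paper [1] outlines these proofs and refers to [2] for the encodings. We prove both in full from one table gadget, without the running counters used there for (b).

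We retain several known ideas. The bisimulation criterion and the elimination of sets of types come from [2, 3], star-types from work on $\mathrm C^2$ (see [7]), and spy points from hybrid logic [8]. From [1], partly following [2], we take the use of infinitely many copies of a star, hiding letters by counting, synchronising a structure by bisimulation with a path, sharing data through successors, and doubling models for $\mathrm{FO}^2$.

No lemma of [1–6] is assumed. We use only first-order compactness and completeness, the existence of $\omega$-saturated elementary extensions [9], and three classical complete problems, stated where needed.

## 2. Joint models

Letters and nominals are *atoms*. Let $\Sigma$ be a set of atoms and roles, possibly together with $\blacklozenge$. Its members are *visible*. A *$\Sigma$-formula* is an ungraded modal formula built from them. Note that $R$ may be visible while $R^-$ is not.

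For modal $L'$, both of our problems ask for a $\Sigma$-separator, where $\Sigma$ is finite and can be read off the input. This is clear for Craig separation. For plain separation, letters and relation symbols absent from the input can be taken to be empty, and so removed from a separator. Nominals absent from the input can all be replaced by a single one.

A *joint model* consists of disjoint structures $A_1,A_2$, roots $a_i\in A_i$ satisfying $\varphi_i$, and an equivalence relation $\sim$ on $A_1\cup A_2$ with $a_1\sim a_2$, such that:

- **(J1)** equivalent points agree on visible atoms;
- **(J2)** if $S$ is a visible role, $a\sim a'$ and $aSb$, then $a'Sb'$ for some $b'\sim b$;
- **(J3)** if $\blacklozenge$ is visible, every class meets both structures.

**Lemma 1.** There is no $\Sigma$-separator if and only if there is a joint model.

*Proof.* In a joint model, equivalent points satisfy the same $\Sigma$-formulas, by induction on formulas. So there is no separator.

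Conversely, suppose there is no separator. By compactness, $\varphi_2$ and all $\Sigma$-consequences of $\varphi_1$ hold at some pointed structure $(A_2,a_2)$. By compactness again, $\varphi_1$ and all $\Sigma$-formulas true at $a_2$ hold at some $(A_1,a_1)$. Take both structures $\omega$-saturated, and let $\sim$ be agreement on $\Sigma$-formulas.

Condition (J1) is immediate. In (J2), $a'$ satisfies $\Diamond_S\gamma$ for every $\Sigma$-formula $\gamma$ true at $b$, so saturation supplies $b'$. The same argument with $\blacklozenge$, applied to $a_1\sim a_2$, gives (J3). ∎

## 3. The upper bounds in (b) and (c)

Let $n$ be the combined size of $\varphi_1,\varphi_2,\Sigma$, and consider only symbols occurring in them. Let $K\ge1$ be the least bound on their grades. Let $\mathrm{cl}$ consist of the subformulas of $\varphi_1,\varphi_2$ and the visible atoms.

### 3.1 Certificates

A *type* is a subset of $\mathrm{cl}$ that respects the Boolean connectives, tagged with a *side*, 1 or 2. It is *named* if it contains a nominal.

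An *arrow* is a triple $e=(t,S,t')$, where $t,t'$ are types of the same side and $S$ is a role. Here we allow inverse roles even if $L$ does not. The *reverse* of $e$ is $e^-=(t',S^-,t)$. Let $N=2^{O(n)}$ be the number of arrows.

A *link* is a nonempty set $E$ of arrows with a common role. Put $E^-=\{e^-:e\in E\}$.

Let $X$ be a nonempty set of types, and let $\mathcal E$ be a set of links whose arrows start in $X$. A *port* of $(X,\mathcal E)$ is a pair $(E,e)$ with $e\in E\in\mathcal E$. A *star* consists of a *centre* $t\in X$ and a multiset of ports whose arrows start at $t$. Its multiplicities are at most $K$, and it must satisfy:

- **(S1)** a formula $\Diamond_S^{\ge k}\chi\in\mathrm{cl}$ belongs to $t$ iff at least $k$ of the ports have an arrow $(t,S,t')$ with $\chi\in t'$;
- **(S2)** every link in $\mathcal E$ with a visible role occurs in the star;
- **(S3)** every arrow ending in a named type occurs at most once in the star.

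We call $(X,\mathcal E)$ a *hub* if:

- $|\mathcal E|\le N+1$;
- the types in $X$ agree on visible atoms, and include both sides if $\blacklozenge$ is visible;
- every type in $X$ is the centre of a star, and every port occurs in a star.

A hub describes one equivalence class, its links describe the edges to adjacent classes, and a star describes one point.

Let $\mathcal H$ be a set of hubs. Call their first components the *type sets* of $\mathcal H$, and let $\Theta$ be the union of these sets. We call $\mathcal H$ a *certificate* if:

- **(C1)** whenever $E$ is a link of some hub in $\mathcal H$, so is $E^-$;
- **(C2)** some type set contains, for both $i=1,2$, a type of side $i$ containing $\varphi_i$;
- **(C3)** for $t\in\Theta$ and $\blacklozenge\chi\in\mathrm{cl}$, we have $\blacklozenge\chi\in t$ iff some type in $\Theta$ of the same side contains $\chi$;
- **(C4)** for each nominal $c$ and side $i$, there is exactly one pair $(X,t)$ such that $X$ is a type set, $t\in X$ has side $i$, and $c\in t$.

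### 3.2 From a joint model to a certificate

**Lemma 2.** Every joint model yields a certificate. If the model has finitely many classes, say $r$, the certificate has $O(nr^2)$ hubs.

*Proof.* Write $\mathrm{tp}(a)$ for the type of a point $a$. For classes $v,w$ and a role $S$, put

$$X_v=\{\mathrm{tp}(a):a\in v\},\qquad E(v,S,w)=\{(\mathrm{tp}(a),S,\mathrm{tp}(b)):a\in v,\ b\in w,\ aSb\}.$$

Let $\mathcal E_v$ be the family of nonempty sets $E(v,S,w)$. Choose a subfamily $\mathcal C_v\subseteq\mathcal E_v$ of at most $N$ links with the same union, by taking one link for each arrow in that union.

Let $\mathcal H$ consist of all pairs $(X_v,\mathcal E)$ where $\mathcal E$ is $\mathcal C_v$ or $\mathcal C_v\cup\{E\}$ for some $E\in\mathcal E_v$. To see that such a pair is a hub, we only need to find its stars.

Fix $a\in v$. Each edge $aSb$, with $b$ in a class $w$, has an arrow $e=(\mathrm{tp}(a),S,\mathrm{tp}(b))$. If $E(v,S,w)\in\mathcal E$, assign this edge the port $(E(v,S,w),e)$. Otherwise assign it any port $(E',e)$ with $E'\in\mathcal C_v$. Collect the assigned ports, and cap their multiplicities at $K$.

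No arrow was changed, so (S1) and (S3) hold with centre $\mathrm{tp}(a)$. If $E(v,S,w)\in\mathcal E$ and $S$ is visible, then $a$ has an $S$-successor in $w$ by (J2). This gives (S2).

Thus every type in $X_v$ is a centre. Every port $(E(v,S,w),e)$ comes from an edge leaving some $a\in v$, and so occurs in the star of that $a$.

Condition (C1) holds because $E(v,S,w)^-=E(w,S^-,v)$. Conditions (C2)–(C4) hold because the type sets are exactly the sets $X_v$. Finally, $|\mathcal E_v|=O(nr)$ gives the size bound. ∎

### 3.3 From a certificate to a joint model

**Lemma 3 (gluing).** Suppose we have a set of *pieces*, each carrying a finite multiset of labels, and an involution $\lambda\mapsto\lambda^-$ on labels. Suppose that whenever some piece carries $\lambda$, some piece carries $\lambda^-$. Then there is a forest whose vertices are copies of pieces, with every piece used, and whose edges pair off all label occurrences, each $\lambda$ with a $\lambda^-$.

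*Proof.* Start with one copy of each piece. In each of $\omega$ rounds, join every unpaired occurrence of a label $\lambda$ to an occurrence of $\lambda^-$ on its own fresh copy of a piece. ∎

**Lemma 4.** Suppose $L$ lacks nominals or lacks inverses. Then every certificate $\mathcal H$ yields a joint model in which the roles of $L$ lead from each class to at most $N+1$ classes.

*Proof.* We construct points and edges, giving each class a hub and each point a star of that hub. The *type* of a point is the centre of its star.

*Without nominals.* Apply Lemma 3 to the hubs, labelled by their links. This is possible by (C1). In the resulting forest, each vertex $v$ has a hub $H_v$. The links of $H_v$ correspond bijectively to the neighbours $w$ of $v$. Write them as $E_{vw}$, so that $E_{wv}=E_{vw}^-$.

Apply Lemma 3 again. The pieces are now the pairs $(v,\sigma)$ with $\sigma$ a star of $H_v$. Each port $(E_{vw},e)$ of $\sigma$ contributes the label $(v,w,e)$, and we put $(v,w,e)^-=(w,v,e^-)$. The hypothesis holds because $(E_{wv},e^-)$ is a port of $H_w$, and so occurs in one of its stars.

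The vertices of this second forest are our points. A copy of $(v,\sigma)$ has class $v$ and star $\sigma$. If a label $(v,w,(t,S,t'))$ at $a$ is paired with a label at $b$, put $aSb$. The label at $b$ prescribes the same fact, namely $bS^-a$.

*Without inverses.* For each type set $X$, choose a hub with that type set, and a star of that hub centred at each $t\in X$. For each link $E$ occurring in $\mathcal H$, let $X_E$ be the type set of some hub in $\mathcal H$ having the link $E^-$. All arrows of $E$ end in $X_E$.

The points are the triples $(X,t,j)$ with $t\in X$ and $j\in\mathbb N$, where $j=0$ if $t$ is named. Such a point has class $X$ and the chosen star. For each occurrence in this star of a port $(E,(t,R,t'))$ with $R$ a relation symbol, draw an $R$-edge to a point $(X_E,t',j')$. Choose distinct targets for distinct occurrences with the same $R$. This is possible by (S3).

*Verification.* Both constructions have the following properties.

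1. The sets of types occurring in the classes are exactly the type sets of $\mathcal H$.
2. For each role $S$ of $L$, the $S$-successors of a point correspond bijectively to the occurrences of ports with role $S$ in its star. Each successor has the type at which the corresponding arrow ends.
3. The class of that successor depends only on the class of the point and the link of the port.

Let $A_i$ consist of the points of side $i$, and interpret atoms according to types. By (C4), each nominal holds at exactly one point of each side.

By induction, a formula in $\mathrm{cl}$ holds at a point iff it belongs to its type. For graded modalities use property 2 and (S1). For $\blacklozenge$ use property 1 and (C3).

Now (C2) supplies the roots, and the definition of a hub gives (J1) and (J3). Properties 2 and 3, together with (S2), give (J2). Property 3 gives the bound $N+1$. ∎

### 3.4 The algorithms

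By Lemmas 1, 2 and 4, there is no separator iff there is a certificate. Hubs and stars have descriptions of length $2^{O(n)}$. All hubs can therefore be listed by exhaustive search in doubly exponential time.

**The bound in (b).** Try every set $\Theta$ of types and every family $\mathcal N$ of at most $2n$ sets of types. Start with all hubs $(X,\mathcal E)$ such that $X\subseteq\Theta$ and either $X\in\mathcal N$ or $X$ has no named type. Repeatedly delete any hub having a link whose reverse is in no remaining hub. Report "no separator" if some trial ends in a certificate. This takes doubly exponential time.

Suppose a certificate $\mathcal H$ exists. Take its $\Theta$, and let $\mathcal N$ consist of its type sets that contain a named type. By (C4), $|\mathcal N|\le2n$. This trial never deletes a member of $\mathcal H$. Its result satisfies (C1), contains $\mathcal H$, and has the same $\Theta$ and $\mathcal N$. Hence the result is a certificate.

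**The bound in (c).** Suppose there is no separator, and take the joint model from Lemma 4. Form the directed graph on its classes induced by the roles of $L$. Keep only the classes within $n$ steps of the root class, and the classes containing nominals.

The $\varphi_i$ have modal depth at most $n$ and do not contain $\blacklozenge$, so they remain true at the roots. Condition (J2) survives because we keep whole classes, and (J3) is vacuous. We obtain a joint model with $2^{O(n^2)}$ classes.

By Lemma 2, there is a certificate of size $2^{O(n^2)}$. Guess it, together with a star for each type and each port of each hub, and check it in exponential time. Thus non-separability is in NExpTime. ∎

## 4. Hiding letters

The lower bounds need labels that a separator cannot read. A *hidden letter* $h$ is an abbreviation for $\Diamond_{R_h}^{\ge2}\top$, where $R_h$ is a fresh relation symbol.

When constructing models, we first treat hidden letters as labels that may be assigned freely. We give an equivalence that has $\{a_1,a_2\}$ as a class and satisfies (J1)–(J3) for all ordinary letters, all roles and $\blacklozenge$. We then *complete* the construction as follows.

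For each hidden letter $h$, give each non-root point one new $R_h$-successor, or two if the point is labelled $h$. These *pendants* satisfy no letters. Declare two pendants equivalent if they are attached by the same relation to equivalent points. Interpret all nominals at the roots, and leave unused letters and relations empty.

Hidden letters now have their intended values at the old non-root points. Our formulas will impose no conditions on pendants, or on hidden letters at the roots. Moreover, (J1)–(J3) hold with *everything* visible. A completed pair of models therefore excludes every $\mathrm{ML}^{\mathsf{inu}}$-separator.

Below, $\mathrm{one}(C)$ says that exactly one letter from the set $C$ holds.

## 5. Proof of (a)

Membership in RE follows by enumerating candidate separators and first-order proofs.

A two-counter machine has an initial state and a finite set $\Delta$ of transitions $(q,\mathit{op},q')$. An operation increments counter $j\in\{1,2\}$, decrements it (allowed only if it is positive), or tests that it is zero. It is RE-hard to decide that a given machine has no infinite run from its initial state with both counters zero [10]. We may assume that all transitions from the initial state are increments.

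### The formulas

Fix $m\in\{1,2\}$. We use a nominal $o$, relations $U$ and $P$ ("past"), a start letter $s$, a letter for each $\tau\in\Delta$, and hidden letters $h_1,h_2$. Put $F=P^-$ and $h_0=h_1\wedge h_2$.

For $j=1,2$, let $\mathit{inc}_j,\mathit{dec}_j,\mathit{zero}_j$ be the disjunctions of the transitions with the respective operation. For $j=0$, let all three be $\bot$. Let $\mathit{first}$ be the disjunction of the transitions from the initial state. Let $\mathit{next}_\tau$ be the disjunction of the transitions that start where $\tau$ ends.

Abbreviate $(\alpha\wedge\Diamond_S^{=2}\chi)\vee(\neg\alpha\wedge\Diamond_S^{=1}\chi)$ by $\Diamond_S^{=1+[\alpha]}\chi$. Define

$$\varphi_i=o\wedge\Diamond_U^{=m}s\wedge\Box_U\big(\Box_P\Diamond_{U^-}o\wedge\Box_F\Diamond_{U^-}o\wedge\theta_i\big).$$

Here

$$\theta_1=\Diamond_F^{=1}\top\wedge\neg\Diamond_P^{\ge2}\top\wedge\mathrm{one}(\Delta)\wedge(s\to\mathit{first})\wedge\bigwedge_{\tau\in\Delta}(\tau\to\Box_F\mathit{next}_\tau),$$

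and $\theta_2$ is the conjunction of $s\to h_0$ and the following formulas, for $j=0,1,2$:

$$h_j\to\Diamond_F^{=1+[h_0\wedge\mathit{inc}_j]}h_j,\tag{1}$$

$$h_j\wedge\Diamond_P\top\to\Diamond_P^{=1+[h_0\wedge\Diamond_P\mathit{dec}_j]}h_j,\tag{2}$$

$$h_j\wedge\mathit{zero}_j\to h_0.\tag{3}$$

The two formulas are mutually exclusive. If both held, a $U$-successor satisfying $s$ would have exactly one $F$-successor by $\theta_1$, and at least two by (1).

### From a joint model to a run

**Lemma 5.** Suppose there is a joint model with $s$, $\Delta$, $U$ and $P$ visible. If $m=1$, or if $F$ is also visible, then the machine has an infinite run.

*Proof.* Let $D_i$ be the set of $U$-successors of $a_i$. It is closed under $P$ and $F$, and all its points satisfy $\theta_i$.

Choose $x_0\in D_1$ satisfying $s$, and let $x_0,x_1,\dots$ be its unique $F$-path. The labels $\tau_0,\tau_1,\dots$ of these points form a sequence of consecutive transitions from the initial state. Put

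$$Y_k=\{y\in D_2:y\sim x_k\}.$$

All points of $Y_k$ have label $\tau_k$. By (J2), each point of $Y_{k+1}$ has a $P$-successor, and all its $P$-successors lie in $Y_k$.

Also, every $F$-successor $y$ of a point of $Y_k$ lies in $Y_{k+1}$. If $F$ is visible, this follows from (J2). If $m=1$, use the visibility of $U$ to find $x\in D_1$ with $x\sim y$. The point $y$ satisfies $\Diamond_P^{k+1}s$, and hence so does $x$. Since $x_0$ is the only $s$-point of $D_1$ and $F$ is functional there, $x=x_{k+1}$.

Let $N_j(k)$ be the number of $h_j$-points in $Y_k$. The set $Y_0$ is nonempty by (J2) for $U$, and all its points satisfy $s$. So $N_j(0)=r$ for all $j$, where $1\le r=|Y_0|\le m$.

Count the edges between the $h_j$-points of $Y_k$ and those of $Y_{k+1}$, once by (1) and once by (2):

$$N_j(k)+N_0(k)\,[\tau_k\text{ increments }j]=N_j(k+1)+N_0(k+1)\,[\tau_k\text{ decrements }j].$$

Here a bracket is 1 if its condition holds, and 0 otherwise.

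For $j=0$, this gives $N_0(k)=r$ for all $k$. For $j=1,2$, it then gives

$$N_j(k)=r\,(1+v_j(k)),$$

where $v_j(k)$ is the number of increments minus the number of decrements of counter $j$ before step $k$.

Since $h_0$ implies $h_j$, we have $v_j(k)\ge0$. If $\tau_k$ tests counter $j$ for zero, then (3) gives $N_j(k)=r$, so $v_j(k)=0$. Thus $\tau_0,\tau_1,\dots$ is a run. ∎

### From a run to models

**Lemma 6.** If the machine has an infinite run, there is no $\mathrm{ML}^{\mathsf{inu}}$-separator. If also $m=2$, there is no $\mathrm{FO}^2$-separator, with $o$ read as a unary predicate.

*Proof.* Let the run have transitions $\tau_k$, and counter values $v_j(k)$ before step $k$. We build two structures arranged in levels $k=0,1,\dots$. In both, level $k$ is labelled $\tau_k$, and level 0 is also labelled $s$.

The first structure is an $F$-path.

In the second, level $k$ consists of the points $(k,j,i)$ with $j\in\{1,2\}$ and $0\le i\le v_j(k)$. The point $(k,j,i)$ is labelled $h_j$. Identify $(k,1,0)$ and $(k,2,0)$ to form one *spine* point, which carries both labels. Join consecutive spine points by $F$. Also put

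$$(k,j,i)\ F\ \big(k+1,\ j,\ i+v_j(k+1)-v_j(k)\big)$$

whenever both points exist. The spine thus emits one $h_j$-token at an increment and absorbs one at a decrement, while all other tokens move up one level. Hence (1)–(3) hold.

To form $A_i$, take $m$ disjoint copies of the $i$th structure, and add a root with a $U$-edge to every point of the copies. Let the classes be the pair of roots and, for each $k$, the set of all points of level $k$. Every point on a level has a neighbour on each adjacent level, so (J2) holds in both directions. Completing the construction as in Section 4 proves the first claim.

Now let $m=2$, and count pendants as part of their copies. Suppose $a\sim b$ lie in different structures, and $a'$ lies in the structure of $a$. We find $b'\sim a'$ in the structure of $b$ such that $(a,a')$ and $(b,b')$ satisfy the same atomic formulas. Note that there are no loops, and at most one edge joins any two points.

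- If $a'=a$, take $b'=b$.
- If $a$ and $a'$ are adjacent, use (J2).
- Otherwise, if neither is a root, choose $b'\sim a'$ in the copy not containing $b$.
- In the remaining case, one is a root and the other is a pendant, and any $b'\sim a'$ works.

By induction on formulas, this back-and-forth property shows that the roots satisfy the same $\mathrm{FO}^2$-formulas. ∎

### Conclusion

For modal $L'$, take $m=1$. If the machine has no infinite run, Lemmas 1 and 5 give an ML-separator over the common symbols $s,\Delta,U,P$. If it has one, Lemma 6 excludes every modal separator. This proves hardness of both problems for every modal $L'$.

For $L=\mathrm C^2$, use the standard translations of the $\varphi_i$. Read $o$ as a unary predicate, and add the conjunct $\exists^{=1}x\,o(x)$ to both. Modal $L'$ are handled as above.

For $L'=\mathrm{FO}^2$, with or without equality, take $m=2$. If there is no infinite run, Lemmas 1 and 5 give a Craig separator in $\mathrm{ML}^{\mathsf i}$, which lies in equality-free $\mathrm{FO}^2$. Otherwise Lemma 6 excludes every $\mathrm{FO}^2$-separator. ∎

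## 6. The lower bounds in (b) and (c)

In both reductions, a positive instance will have no $\mathrm{ML}^{\mathsf{inu}}$-separator, and a negative instance will have a Craig separator in ML. Each reduction therefore covers both problems and all $L'$ at once.

### 6.1 A shared table

Let $G=(\mathbb Z/2^n)^d$ with $n\ge1$ and $d\in\{1,2\}$. Encode its elements by $\ell=dn$ bits. At any point, hidden letters $h_1,\dots,h_\ell$ encode an *address* $h\in G$, and ordinary letters $z_1,\dots,z_\ell$ encode an element $z\in G$. For fixed $e\in G$, the equation $z=h+e$ is expressed by a Boolean formula of polynomial size.

Let $C$ be a set of ordinary letters, called *colours*. Define

$$\begin{aligned}
\mathit{keep}_S^i&=\bigwedge_{j\le i}\big((h_j\to\Box_Sh_j)\wedge(\neg h_j\to\Box_S\neg h_j)\big),\\
\mathit{path}&=\bigwedge_{0\le i<\ell}\Box_R^i\Diamond_R^{=1}\top,\\
\mathit{tree}&=\bigwedge_{0\le i<\ell}\Box_R^i\big(\Diamond_Rh_{i+1}\wedge\Diamond_R\neg h_{i+1}\wedge\mathit{keep}_R^i\big),\\
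\mathit{read}(e,c)&=\Box_T(z=h+e\to c),\\
\mathit{table}&=\mathit{keep}_T^\ell\wedge\Box_T\mathrm{one}(C)\wedge\Diamond_T(z=h)\wedge\bigvee_{c\in C}\mathit{read}(0,c).
\end{aligned}$$

In both reductions, $\varphi_2$ has $\mathit{tree}$ as a conjunct. The formula $\varphi_1$ is $\mathit{path}$, conjoined with a tautology mentioning all symbols of $\varphi_2$. The formulas are mutually exclusive, since they disagree on the number of $R$-successors of the root.

Consider a joint model in which all their ordinary letters and relation symbols are visible. Call $a\in A_1$ *$\theta$-full* if, for every $g\in G$, some $b_g\in A_2$ with $b_g\sim a$ has address $g$ and satisfies $\theta$.

**Lemma 7.**

1. If $a_2$ satisfies $\Box_R^\ell\theta$, then the end of the unique $R$-path of length $\ell$ from $a_1$ is $\theta$-full.
2. If $a$ is $\mathit{table}$-full, then the pairs (value of $z$, colour) on its $T$-successors form the graph of a function $f_a:G\to C$. Each witness $b_g$ satisfies $\mathit{read}(e,c)$ iff $f_a(g+e)=c$.

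*Proof.* By $\mathit{tree}$, every address occurs at the end of an $R$-path of length $\ell$ from $a_2$. By (J2), all these endpoints are equivalent to the unique endpoint in $A_1$. This proves part 1.

By (J1) and (J2), $a$ and all the $b_g$ see the same pairs on their $T$-successors. The formula $\mathit{table}$ at $b_g$ says that exactly one such pair has first component $g$. The claim about $\mathit{read}$ follows because all $T$-successors of $b_g$ have address $g$. ∎

For the converse directions we use the following *standard pair* over a rooted structure $W$ without $R$-edges.

The structure $A_1$ is an $R$-path of length $\ell$ ending at the root of a copy of $W$. The structure $A_2$ starts with a binary $R$-tree of depth $\ell$, in which the node indexed by a bit string $w$ has address $w0\cdots0$. Each node $g$ of depth $\ell$ is the root of its own copy of $W$, all of whose points have address $g$.

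Points of equal depth less than $\ell$ are equivalent, and so are all copies of the same point of $W$. This equivalence meets the requirements of Section 4, and we complete the pair as described there. Its roots satisfy $\mathit{path}$ and $\mathit{tree}$, respectively.

We say that a point of $W$ *displays* $f:G\to C$ if its $T$-successors are one point for each $g\in G$, with $z=g$ and colour $f(g)$.

### 6.2 coNExpTime-hardness for GML

The following torus tiling problem is NExpTime-complete [11, Section 6.1]. The input is a finite set $C$, relations $H_1,H_2\subseteq C^2$, and a word $w_0\cdots w_{n-1}$ over $C$. Put $G=(\mathbb Z/2^n)^2$, with unit vectors $e_1,e_2$. The question is whether some $f:G\to C$ satisfies $f(i,0)=w_i$ for $i<n$, and $(f(g),f(g+e_j))\in H_j$ for all $g$ and $j$.

Let $\varphi_2=\mathit{tree}\wedge\Box_R^\ell\theta$, where

$$\theta=\mathit{table}\wedge\bigwedge_{i<n}\Box_T\big(z=(i,0)\to w_i\big)\wedge\bigwedge_{j=1,2}\ \bigvee_{(c,c')\in H_j}\big(\mathit{read}(0,c)\wedge\mathit{read}(e_j,c')\big).$$

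If there is no Craig ML-separator, Lemmas 1 and 7 give a $\theta$-full point $a$, and $f_a$ is a tiling. Conversely, given a tiling $f$, let $W$ be a root displaying $f$. The standard pair over $W$ satisfies $\varphi_1,\varphi_2$ and excludes every $\mathrm{ML}^{\mathsf{inu}}$-separator. ∎

### 6.3 2ExpTime-hardness for $\mathrm{GML}^{\mathsf u}$

Alternating exponential space equals 2ExpTime [12]. Fix an alternating one-tape machine for a 2ExpTime-complete language. We may assume that it halts on all branches and stays within $2^n$ cells, where $n$ is polynomial in the input length. We may also assume that every non-halting configuration has two successors, numbered 0 and 1.

Put $G=\mathbb Z/2^n$. A configuration is a map $f:G\to C$, where a colour is a tape symbol, paired with a state at the head position. For fixed functions $\delta_0,\delta_1:C^3\to C$, the $j$th successor of $f$ is

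$$g\mapsto\delta_j\big(f(g-1),f(g),f(g+1)\big).$$

Use a new letter $p$ and new relations $S_0,S_1$. Let $\mathit{step}$ be the conjunction, over $j\in\{0,1\}$ and $c,c',c''\in C$, of $\mathit{keep}_{S_j}^\ell$, $\Box_{S_j}p$, and

$$\mathit{read}(-1,c)\wedge\mathit{read}(0,c')\wedge\mathit{read}(1,c'')\to\Box_{S_j}\mathit{read}\big(0,\delta_j(c,c',c'')\big).$$

Let $\mathit{branch}$ be the conjunction of:

- $\mathit{read}(0,c)\to(\Diamond_{S_0}\top\wedge\Diamond_{S_1}\top)$, for colours $c$ with a universal state;
- $\mathit{read}(0,c)\to(\Diamond_{S_0}\top\vee\Diamond_{S_1}\top)$, for colours $c$ with an existential state;
- $\neg\mathit{read}(0,c)$, for colours $c$ with a rejecting state.

Let $\mathit{init}$ be a Boolean formula saying that the colour is that of cell $z$ in the initial configuration. It has polynomial size, since the tape beyond the input is blank. Put

$$\varphi_2=\mathit{tree}\wedge\Box_R^\ell(p\wedge\Box_T\mathit{init})\wedge\blacksquare(p\to\mathit{table}\wedge\mathit{step}\wedge\mathit{branch}).$$

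Suppose there is no Craig ML-separator, and take a joint model from Lemma 1. Every $p$-full point is $\mathit{table}$-full, with the same witnesses. By Lemma 7, some $p$-full point $a$ has the initial configuration as $f_a$.

Now let $a$ be any $p$-full point such that $f_a$ is a reachable configuration. Apply $\mathit{branch}$ at the witness whose address is the head position. It shows that $f_a$ is not rejecting. By (J2), it also shows that $a$ has an $S_j$-successor for both $j$ if $f_a$ is universal, and for some $j$ if $f_a$ is existential.

Let $a'$ be such an $S_j$-successor. By (J2), each witness $b_g$ has an $S_j$-successor equivalent to $a'$. By $\mathit{step}$, these points witness that $a'$ is $p$-full, and $f_{a'}$ is the $j$th successor of $f_a$. Induction on the remaining running time shows that the machine accepts from $f_a$. In particular, it accepts its input.

Conversely, suppose the machine accepts. Let $W$ be an accepting computation tree with edges $S_0,S_1$, in which each configuration node satisfies $p$ and displays its configuration. No other point satisfies $p$. The standard pair over $W$ satisfies $\varphi_1,\varphi_2$ and excludes every $\mathrm{ML}^{\mathsf{inu}}$-separator.

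Since 2ExpTime is closed under complement, this completes the proof of the theorem. ∎
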